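\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\def\kcol{$k$\textsc{-colorability}}
\def\klistcol{$k$\textsc{-list-coloring}}

\begin{document}

\title[Coloring $P_5$-free graphs in a single pass]{A single-pass algorithm for\\ $k$-list-coloring of $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that, for every fixed $k$, list
coloring with $k$ colors is solvable in polynomial time for $P_5$-free
graphs. The algorithm makes one pass along a lexicographic depth-first
ordering, and uses neither dominating sets nor recursion.
\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{$k$-colorable} if its vertices can be labeled with
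\emph{colors} from $[k]=\{1,\ldots,k\}$ so that adjacent vertices never
share a color. It is \emph{$P_t$-free} if none of its induced subgraphs
is a path on $t$ vertices.

Computing the chromatic number is NP-hard for $P_5$-free graphs
\cite{KKTW01}, and $5$\textsc{-colorability} is NP-complete for
$P_6$-free graphs \cite{Hua16}. In contrast, Kami\'nski and Lozin
\cite{KL06} proved that for fixed $k$ the \kcol\ problem, and even its
list version, can be solved in polynomial time for $P_5$-free graphs.
Another algorithm was given by Ho\`ang, Sawada and Shu \cite{HSS06}, and
the two appeared together in \cite{HKLSS10}. Both start from the theorem
of Bacs\'o and Tuza \cite{BT90} that a connected $P_5$-free graph is
dominated by a clique or by an induced $P_3$.

Further proofs come from the more general results of Brettell, Horsfield
and Paulusma \cite{BHP20}, of Chudnovsky, King, Pilipczuk,
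Rz\k{a}\.zewski and Spirkl \cite{CKPRS21}, and of Lokshtanov,
Rz\k{a}\.zewski, Saurabh, Sharma and Zehavi \cite{LRSSZ24}. Each of them
cuts the graph into parts around a dominating structure, controls the
edges between the parts, and treats the parts recursively; see
Table~\ref{proofs}.

\begin{table}[ht]
\small
\begin{tabular}{|c||l|l|}
\hline
Proof & Starting point & Method\\
\hline\hline
\cite{KL06,HSS06,HKLSS10} & Bacs\'o--Tuza theorem & branching, recursion on $k$\\
\hline
\cite{BHP20} & Bacs\'o--Tuza and & recursion on clique number,\\
 & Ramsey theorems & mim-width algorithm of \cite{BTV13}\\
\hline
\cite{CKPRS21} & a dominating structure & branching, recursion on $k$\\
 & called a monitor & and on clique number\\
\hline
\cite{LRSSZ24} & Bacs\'o--Tuza theorem & guessing, recursion on list size\\
\hline\hline
this paper & a greedy vertex ordering & one pass over the vertices\\
\hline
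\end{tabular}
\vspace*{.2cm}
\caption{Polynomial-time algorithms for coloring $P_5$-free graphs with
$k$ colors.}\label{proofs}
\end{table}

The shortest earlier argument known to us is obtained by specializing
\cite[Section~3]{LRSSZ24} to list coloring. It takes a dominating set
from the Bacs\'o--Tuza theorem, colors it, and partitions the other
vertices accordingly. It then guesses up to two vertices for each color
and each pair of parts, cleans the lists in two rounds, and recurses into
every part.

\medskip
We show that the graph need not be decomposed at all. It is enough to
color the vertices one after another in all possible ways, and to merge
partial colorings that leave the same lists on the uncolored vertices.
This is a basic form of the dynamic programming of Bui-Xuan, Telle and
Vatshelle \cite{BTV13}. Our contribution is that, in a $k$-colorable
$P_5$-free graph, only polynomially many cases remain at each step if the
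vertices are taken in the order of a standard graph search. This follows
from two short lemmas, and no outside result is used.

\section{Preliminaries}

Fix an integer $k\ge1$. In the \klistcol\ problem we are given a graph
$G=(V,E)$ and a \emph{list assignment} $\mathcal L:V\to2^{[k]}$. We ask
for an \emph{$\mathcal L$-coloring}, that is, a proper coloring in which
every vertex $v$ has a color from $\mathcal L(v)$. From now on $G$ is a
$P_5$-free graph with $n$ vertices, not necessarily connected.

For $X\subseteq V$, let $N(X)$ be the set of vertices with a neighbor in
$X$. We write $u\sim v$ if $uv\in E$, and $u\not\sim v$ otherwise; the
latter includes the case $u=v$. To show that a sequence of five vertices
is an induced $P_5$, it suffices to check that consecutive terms are
adjacent and the other pairs are not. The terms are then automatically
distinct, as no two vertices of $P_5$ have the same neighborhood.

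\medskip
We number the vertices greedily. Once $v_1,\ldots,v_i$ have been chosen
($0\le i<n$), let $v_{i+1}$ be any remaining vertex $v$ of maximum
\emph{weight}
\[
   \sum_{j\le i,\ v_j\sim v}2^j .
\]
This is the \emph{lexicographic depth-first search} (LexDFS) of Corneil
and Krueger \cite{CK08}. We fix the resulting ordering, write $u<v$ if $u$
comes before $v$, and put
\[
   A_i=\{v_1,\ldots,v_i\},\qquad B_i=V\setminus A_i\qquad(0\le i\le n).
\]
We need a single property of the ordering, which is also from \cite{CK08}.

\begin{fact}\label{order}
If $x<z<y$, $x\sim y$ and $x\not\sim z$, then there is a vertex $u$ such
that $x<u<z$, $u\sim z$ and $u\not\sim y$.
\end{fact}

\begin{proof}
Let $u$ be the last vertex before $z$ that is adjacent to exactly one of
$y$ and $z$. Since $x$ is such a vertex, $u$ exists and $x\le u$. When $z$
was chosen, its weight was at least that of $y$, and $u$ corresponds to
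the highest binary digit in which the two weights differed. Hence
$u\sim z$ and $u\not\sim y$. In particular, $u\ne x$.
\end{proof}

The next two sections show that the neighborhood in $B_i$ of an
independent subset of $A_i$ is already the neighborhood of a few of its
vertices. Section~\ref{sec_main} applies this to color classes.

\section{Finding a common neighbor}

The first lemma comes from iterating Fact~\ref{order}, a familiar way of
building paths in the analysis of lexicographic searches (compare
\cite[Chapter~4]{Gol80}).

\begin{lemma}\label{common}
Let $x<z<y$, where $x\sim y$ and $z$ is adjacent to neither $x$ nor $y$.
Then some vertex $d$ is adjacent to $x$ and $z$ but not to $y$.
\end{lemma}

\begin{proof}
Fix $x$ and $y$, and use induction on the position of $z$. Let $u$ be the
vertex given by Fact~\ref{order}. If $u\sim x$, take $d=u$. Otherwise the
induction hypothesis applies to $u$, and gives a vertex $d$ adjacent to
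$x$ and $u$ but not to $y$. Then $d\sim z$, or else $y,x,d,u,z$ would be
an induced $P_5$.
\end{proof}

\section{Shrinking an independent set}

The idea of representing a neighborhood by a small subset is used by
Belmonte and Vatshelle \cite{BV13} and, between two parts of the
Bacs\'o--Tuza partition, in \cite{LRSSZ24}. Here we show that it works at
every cut of the ordering.

\begin{lemma}\label{shrink}
If $G$ is $k$-colorable, then every independent set $I\subseteq A_i$ has a
subset $J$ with $|J|\le k^2$ and $N(J)\cap B_i=N(I)\cap B_i$.
\end{lemma}

\begin{proof}
Let $J$ be a minimal subset of $I$ with $N(J)\cap B_i=N(I)\cap B_i$, and
suppose that $|J|>k^2$. By minimality, each $x\in J$ has a neighbor
$y_x\in B_i$ that has no other neighbor in $J$. Let $z$ be the last vertex
of $J$. For each $x\in J\setminus\{z\}$, Lemma~\ref{common} applies to
$x<z<y_x$ and gives a vertex $d_x$ adjacent to $x$ and $z$ but not to
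$y_x$.

Take a proper $k$-coloring $f$ of $G$. Since $f(d_x)\ne f(z)$, the pair
$(f(y_x),f(d_x))$ has fewer than $k^2$ possible values. So it is the same
for two distinct vertices $x,x'\in J\setminus\{z\}$. Write $y,d,y',d'$ for
$y_x,d_x,y_{x'},d_{x'}$. Then $y\not\sim y'$ and $d\not\sim d'$. In
particular, $xy$ and $x'y'$ are the only edges among $x,y,x',y',z$.

We must have $d'\sim y$, for otherwise there is an induced $P_5$, namely
\[
   y,x,d',x',y'\quad\text{if } d'\sim x,
   \qquad\text{and}\qquad
   y,x,d,z,d'\quad\text{if } d'\not\sim x .
\]
By symmetry, $d\sim y'$. But now $y,d',z,d,y'$ is an induced $P_5$, a
contradiction.
\end{proof}

\section{Main algorithm}\label{sec_main}

The \emph{residue} of an $\mathcal L$-coloring $\varphi$ of $G[A_i]$ is the
list assignment on $B_i$ that records the colors still available:
\[
   v\ \longmapsto\ \mathcal L(v)\setminus\{\varphi(u):u\in A_i,\ u\sim v\}.
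\]
Let $\mathcal R_i$ be the set of residues of all $\mathcal L$-colorings of
$G[A_i]$. Thus $\mathcal R_0=\{\mathcal L\}$. The set $\mathcal R_n$ has
one element, the assignment with empty domain, if $G$ has an
$\mathcal L$-coloring, and is empty otherwise.

\begin{claim}\label{few}
If $G$ is $k$-colorable, then $|\mathcal R_i|\le(n+1)^{k^3}$ for every $i$.
\end{claim}

\begin{proof}
The residue of $\varphi$ is determined by the $k$ sets
$N(\varphi^{-1}(c))\cap B_i$, $c\in[k]$. By Lemma~\ref{shrink}, each of
them equals $N(J)\cap B_i$ for some set $J$ of at most $k^2$ vertices.
There are at most $(n+1)^{k^2}$ such sets $J$.
\end{proof}

The algorithm computes the sets $\mathcal R_i$ in turn.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\vspace*{.1cm}
\textsc{Algorithm Sweep}
\vspace*{.3cm}

\textsc{Input}: A $P_5$-free graph $G$ and a list assignment $\mathcal L$.
\vspace*{.1cm}

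\textsc{Output}: Whether $G$ has an $\mathcal L$-coloring.
\vspace*{.3cm}

\textsc{Step 1}. Compute a LexDFS ordering $v_1,\ldots,v_n$ and put
$\mathcal R_0:=\{\mathcal L\}$.
\vspace*{.15cm}

\textsc{Step 2}. \textsc{For} $i=1,\ldots,n$ \textsc{Do} Steps 3 and 4.
\vspace*{.15cm}

\textsc{Step 3}. For each $\mathcal M\in\mathcal R_{i-1}$ and each
$c\in\mathcal M(v_i)$, restrict $\mathcal M$ to $B_i$ and delete $c$ from
the lists of the neighbors of $v_i$. Let $\mathcal R_i$ be the set of
results, with duplicates removed.
\vspace*{.15cm}

\textsc{Step 4}. If $\mathcal R_i=\emptyset$ or
$|\mathcal R_i|>(n+1)^{k^3}$, \textsc{Return No}.
\vspace*{.15cm}

\textsc{Step 5}. \textsc{Return Yes}.
\vspace*{.1cm}
\end{minipage}}
\medskip

\begin{theorem}
For every fixed $k$, the \klistcol\ problem can be solved for $P_5$-free
graphs in time $O(n^{k^3+2})$. If a coloring exists, it can be found within
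the same time.
\end{theorem}

\begin{proof}
An $\mathcal L$-coloring of $G[A_i]$ is exactly an $\mathcal L$-coloring of
$G[A_{i-1}]$, say with residue $\mathcal M$, together with a color
$c\in\mathcal M(v_i)$ for $v_i$. Its residue is the one built from
$\mathcal M$ and $c$ in \textsc{Step 3}, so the sets $\mathcal R_i$ are
computed correctly. If the algorithm returns \textsc{No}, then either
$G[A_i]$ has no $\mathcal L$-coloring or, by Claim~\ref{few}, $G$ is not
even $k$-colorable. If it returns \textsc{Yes}, then
$\mathcal R_n\ne\emptyset$, so $G$ has an $\mathcal L$-coloring. To find
one, store with each residue one partial coloring that produces it.

\textsc{Step 1} takes time $O(n^3)$. Because of \textsc{Step 4}, each of
the at most $n$ iterations creates at most $k(n+1)^{k^3}$ assignments.
These are strings of at most $kn$ bits, so creating them and removing
duplicates by radix sort takes time $O(n^{k^3+1})$ per iteration.
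\end{proof}

\section{Conclusion}

We have derived the theorem of Kami\'nski and Lozin from two lemmas on
LexDFS orderings. The same pass also counts the $\mathcal L$-colorings in
polynomial time, if each residue is stored with the number of partial
colorings that produce it.

Our aim was a simple proof, and the exponent is not the best known. The
algorithm of \cite{CKPRS21} runs in time $n^{O(k)}$, as noted by
Rz\k{a}\.zewski \cite{Rza26}, who also proved that time $g(k)\,n^{o(k)}$
is impossible for every computable $g$ unless the Exponential Time
Hypothesis fails. We do not know whether the bound in Claim~\ref{few} can
be lowered to $n^{O(k)}$.

\end{document}
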